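# Complete asymptotic expansions of generalized Eisenstein series: a classification of the boundary points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsurada and Noda proved that their generalized holomorphic Eisenstein series has a complete asymptotic expansion as $z\to0$. For every nonintegral weight and all real parameters, we determine exactly the real points at which a complete expansion exists. Constant coefficients occur precisely at the rationals. Log-periodic coefficients occur in addition precisely at the quadratic irrationals that satisfy two arithmetic conditions on the parameters. At all other points, even a finite expansion with almost periodic coefficients fails at the critical order. For rational parameters we give the expansion at a quadratic point as an explicit convergent series.

## 1. Introduction

Write $e(u)=e^{2\pi iu}$, let $\mathbb H$ be the upper half-plane, and fix $\alpha,\beta,\mu,\nu\in\mathbb R$. Katsurada and Noda [KN] study
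$$F(z)=\sum_{0\ne v\in(\alpha,\beta)+\mathbb Z^2}\frac{e(\mu v_1+\nu v_2)}{(v_1+v_2z)^s}\qquad(z\in\mathbb H,\ \operatorname{Re}s>2).$$
Powers are principal, except that on the negative real axis one averages the values for the arguments $\pm\pi$. For $p,r,C_+,C_-\in\mathbb C$ put
$$S(z)=S_{p,r}(z)=\sum_{\substack{k\in\beta+\mathbb Z,\ l\in-\mu+\mathbb Z\\ kl>0}}C_{\operatorname{sgn}k}|k|^p|l|^r\,e(k\nu+l\alpha+klz),\qquad \kappa=\frac{p+r+1}2 .$$
Theorem 1 of [KN] continues $F$ to all $s\in\mathbb C$ by
$$F(z)=\mathcal A(s)+e(\alpha\mu)\frac{(2\pi)^s}{\Gamma(s)}S_{0,s-1}(z),\qquad C_\pm=e^{\mp\pi is/2},\tag{1.1}$$
where $\mathcal A$ is entire and independent of $z$.

### Previous results

Theorems 2 and 3 of [KN] give a complete expansion of $F(i\tau)$ as $\tau\to0$, with an exact remainder. Rational points in general are well understood.

- Lewittes [L] and Berndt [B] proved modular transformation formulae. See also Bettin and Conrey [BC].
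- Dorigoni and Kleinschmidt [DK] obtained transseries for untwisted Lambert series at roots of unity.
- Broadhurst and Dorigoni [BD] treated two complex exponents and two Dirichlet characters. The $q$-Pochhammer symbol is treated in [Q].

At quadratic irrationals, modular forms have classical hyperbolic Fourier expansions, with Hecke $L$-values as coefficients in the Eisenstein case (see [Si]). Arakawa [A] studied boundary values of Berndt's series. For the $q$-Pochhammer symbol with rational characteristics, Kopp [K] evaluated the modular cocycle that governs its behaviour at such points. Reznikov [R] studied the related additive twists of Maass forms.

I know of no earlier complete expansion at an irrational point for general exponents and parameters, and of no converse theorem.

### New results

We consider finite sums
$$\sum_j\tau^{\lambda_j}(\log\tau)^{m_j}P_j(\log\tau),\qquad \lambda_j\in\mathbb C,\ m_j\in\mathbb Z_{\ge0},\tag{1.2}$$
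and call the $P_j$ their *coefficients*. A function $f$ has a *complete expansion at* $x\in\mathbb R$ if, for every $J$, some sum (1.2) equals $f(x+i\tau)+O(|\tau|^J)$ as $\tau\to0$ in each closed subsector of $|\arg\tau|<\pi/2$. "Almost periodic" means uniformly almost periodic in Bohr's sense.

Call $x$ **admissible** if $x\in\mathbb Q$, or if $x$ is a quadratic irrational with
$$\alpha+\beta x\in\mathbb Q(x)\quad\text{and}\quad\nu-\mu x\in\mathbb Q(x).$$
The parameters themselves need not be rational.

**Theorem 1.** *Let $s\in\mathbb C\setminus\mathbb Z$ and $x\in\mathbb R$. The following are equivalent.*

1. *$x$ is admissible.*
2. *$F$ has a complete expansion at $x$ with holomorphic periodic coefficients.*
3. *Some sum (1.2) with almost periodic coefficients equals $F(x+iy)+o(y^{-\operatorname{Re}s/2})$ as $\tau=y\to0^+$.*

*The coefficients can be taken constant if and only if $x\in\mathbb Q$. The implication $1\Rightarrow2$ holds for all $s\in\mathbb C$.*

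The expansion of [KN] is the one at $x=0$. Some restriction on $s$ is needed in the converse, since $F\equiv0$ when $s=3$ and the parameters vanish. I make no converse claim for integer $s$.

By (1.1), Theorem 1 follows from the next theorem.

**Theorem 2.** *Let $p,r,C_\pm\in\mathbb C$.*

*(a) If $x\in\mathbb Q$, then $S$ has a complete expansion at $x$ with constant coefficients. If $x$ is irrational and admissible, it has a complete expansion*
$$S(x+i\tau)\sim c\,\tau^{-p-1}+c'\tau^{-r-1}+\sum_{j\ge0}(a_j+b_j\log\tau)\tau^j+\sum_{j\ge0}\tau^{j/2-\kappa}P_j(\log\tau).\tag{1.3}$$
*The $P_j(u)$ are holomorphic for $|\operatorname{Im}u|<\pi/2$ and have period $2\log\varepsilon$, for a unit $\varepsilon>1$ of $\mathbb Q(x)$.*

*(b) Let $C_+^2\ne C_-^2$ and $x\notin\mathbb Q$. No sum (1.2) with constant coefficients equals $S(x+iy)+o(y^{-\operatorname{Re}\kappa})$.*

*(c) Let $C_+^2\ne C_-^2$, and suppose that $p\ne r$ or that $\alpha,\beta,\mu,\nu\in\mathbb Q$. If a sum (1.2) with almost periodic coefficients equals $S(x+iy)+o(y^{-\operatorname{Re}\kappa})$, then $x$ is admissible.*

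For example, for every $a\in\mathbb C$, the divisor series $\sum_{n\ge1}\sigma_a(n)e(nz)$ has a complete expansion with periodic coefficients at $x$ exactly when $[\mathbb Q(x):\mathbb Q]\le2$. The $o$ in (b) and (c) cannot in general be replaced by $O$; see the end of §5.

For rational parameters we make the expansion of $F$ explicit. Let $x$ be a quadratic irrational, let a prime denote conjugation in $\mathbb Q(x)$, and put $d=x-x'$. Let $\mathcal M$ be the set of nonzero numbers $\omega=v_1+v_2x$ with $v\in(\alpha,\beta)+\mathbb Z^2$, and put
$$\chi(\omega)=e(\mu v_1+\nu v_2),\qquad\omega^*=-\omega'/d.$$
Let $\varepsilon>1$ be a unit of norm $1$ preserving $\mathbb Z+\mathbb Zx$, $\mathcal M$ and $\chi$. One is constructed in §3. With $s_n=s/2+\pi in/\log\varepsilon$, define for $\operatorname{Re}s>2$
$$c_n(s)=\frac{\Gamma(s_n)\Gamma(s-s_n)}{2\Gamma(s)\log\varepsilon}\sum_{\omega\in\mathcal M/\varepsilon^{\mathbb Z}}\chi(\omega)\,\omega^{s_n-s}(i\omega^*)^{-s_n},$$
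$$Z_j(s)=\sum_{\substack{\omega\in\mathcal M,\ \omega<0\\ \varepsilon^{-2}\le\omega'/\omega\le1}}\frac{\chi(\omega)}{|\omega|^s}\Big(\frac{\omega'}{\omega}\Big)^j .$$
Here $\arg(i\omega^*)=\frac\pi2\operatorname{sgn}\omega^*$ and $\arg\omega\in\{0,\pi\operatorname{sgn}\omega^*\}$. Boundary terms in $Z_j$ have weight $\frac12$. The first sum is a combination of Hecke zeta functions with Grössencharacters, and the second is a Shintani cone sum.

**Theorem 3.** *Let $\alpha,\beta,\mu,\nu\in\mathbb Q$, and suppose $\varepsilon^{s+2j}\ne1$ for all integers $j\ge0$. If $z\in\mathbb H$ and $t=(z-x)/(z-x')$ satisfies $|t|<1$, then*
$$\frac{F(z)}{(1-t)^s}=\sum_{n\in\mathbb Z}c_n(s)(-idt)^{-s_n}+2i\operatorname{sgn}(d)\sum_{j\ge0}\frac{\sin(\pi s)\,(s)_j\,Z_j(s)}{j!\,(1-\varepsilon^{-s-2j})}\,t^j .$$
*The coefficients are continued analytically in $s$, and both series converge absolutely.*

**Method.** Although $S$ is not modular, its high derivatives come from a function on a space of twisted lattices. That function is as differentiable as we wish, apart from two explicit terms. Taylor expansion around a closed orbit gives (1.3). A closing argument for the diagonal flow gives the converse.

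The use of such a space follows work on theta sums, for instance [M]. The passage to scaling limits is inspired by the right limits of Breuer and Simon [BS].

We use the Lerch function $\psi(u,\gamma,\lambda)=\sum_{0<k\in\gamma+\mathbb Z}e(k\lambda)k^{-u}$. It is holomorphic except for a possible simple pole at $u=1$, and grows polynomially in vertical strips. It satisfies
$$\psi(1-\rho,\gamma,\lambda)=e(\gamma\lambda)\frac{\Gamma(\rho)}{(2\pi)^\rho}\sum_{\delta=\pm1}e^{\delta\pi i\rho/2}\,\psi(\rho,\delta\lambda,-\delta\gamma);\tag{1.4}$$
see [KN, Proposition 1 and Lemma 6].

## 2. A function on twisted lattices

A *comb* is a measure on $\mathbb R^2$ of the form
$$\mathfrak m=c\sum_{w\in w_0+\Lambda}e(\theta\cdot w)\,\delta_w,\qquad |c|=1,\quad w_0,\theta\in\mathbb R^2,\quad\Lambda=g\mathbb Z^2,\quad g\in SL_2(\mathbb R).$$
Its *frequencies* are the points of $\theta+\Lambda^*$, where $\Lambda^*$ is the dual lattice.

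Let $T_{w_0}$ be translation, let $E_\theta$ be multiplication by $e(\theta\cdot w)$, and let $g$ act by push-forward. The operators $cE_\theta T_{w_0}g$ form an eight-dimensional Lie group $\mathcal G$. It acts transitively on the set $X$ of combs, with discrete stabilizers. Thus $X$ is a manifold with local coordinates $(c,\theta,w_0,g)$. A family of combs whose lattices have uniformly bounded bases is relatively compact.

Put
$$A_y=\begin{pmatrix}y^{-1/2}&0\\0&y^{1/2}\end{pmatrix},\qquad N_x=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad\bar N_x=\begin{pmatrix}1&0\\x&1\end{pmatrix}.$$
For $Y=(\xi,a,b)\in\mathbb R^3$ let $U(Y)=N_\xi T_{(a,0)}E_{(0,b)}$. These operators form an abelian group. Let $H$ be the subgroup of all $cE_{(a,0)}T_{(0,b)}\bar N_\xi A_y$. The map $(Y,h)\mapsto U(Y)h$ from $\mathbb R^3\times H$ to $\mathcal G$ is a local diffeomorphism at the identity. We have
$$\begin{aligned}A_yU(Y)A_y^{-1}&=U(Y^y),\qquad Y^y:=(\xi/y,\ a/\sqrt y,\ b/\sqrt y),\\ A_yE_{(a,0)}T_{(0,b)}\bar N_\xi A_y^{-1}&=E_{(a\sqrt y,0)}T_{(0,b\sqrt y)}\bar N_{\xi y}.\end{aligned}\tag{2.1}$$
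The comb attached to our parameters is
$$\mathfrak m_*=e(-\alpha\mu)\sum_{v\in(\alpha,\beta)+\mathbb Z^2}e(\mu v_1+\nu v_2)\,\delta_v .$$

For $\zeta\in\mathbb H$ let $f_\zeta(k,l)=C_{\operatorname{sgn}k}|k|^p|l|^re(kl\zeta)$ if $kl>0$, and $f_\zeta(k,l)=0$ otherwise. Define
$$\begin{aligned}K_\zeta(w)&=C_\pm\Gamma(r+1)|w_2|^p\big(\mp2\pi i(w_1+w_2\zeta)\big)^{-r-1}&&(\pm w_2>0),\\ K^*_\zeta(u)&=C_\pm\Gamma(p+1)|u_1|^r\big(\mp2\pi i(u_1\zeta-u_2)\big)^{-p-1}&&(\pm u_1>0).\end{aligned}$$
Set $K_\zeta=0$ on the line $w_2=0$ and $K_\zeta^*=0$ on the line $u_1=0$.

**Lemma 4.** *Let $M\ge1$ be an integer and $\operatorname{Re}p,\operatorname{Re}r>M+3$. There is a function $\Theta(\mathfrak m;\zeta)$ on $X\times\mathbb H$, holomorphic in $\zeta$ and determined by $p,r,C_\pm$, with the following properties.*

*(i) With $k,l$ ranging as in $S$,*
$$\Theta(U(Y)\mathfrak m_*;\zeta)=\sum_{k,l}f_\zeta(k,l)\,e(k\nu+l\alpha)\,e(\xi kl+al+bk).$$
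*In particular $\Theta(\mathfrak m_*;\zeta)=S(\zeta)$.*

*(ii) $\Theta(cA_yN_x\mathfrak m;\zeta)=c\,y^\kappa\,\Theta(\mathfrak m;x+y\zeta)$.*

*(iii) Near any $\mathfrak m_0\in X$,*
$$\Theta(\mathfrak m;\zeta)=R(\mathfrak m;\zeta)+c\,e(\theta\cdot w)K_\zeta(w)+c\,e(n\cdot w_0)K_\zeta^*(n-\theta),$$
*where the $\mathfrak m$-derivatives of $R$ of order at most $M$ are jointly continuous in $(\mathfrak m,\zeta)$. The points $w\in w_0+\Lambda$ and $n\in\Lambda^*$ vary continuously with $\mathfrak m$ and satisfy $w=0$, $n=\theta$ at $\mathfrak m_0$. Each of these two singular terms is omitted if there is no such point.*

*Proof.* Regard $\tilde K(w)=\int f_\zeta(w_2,l)e(lw_1)\,dl$ as a tempered distribution. Its Fourier transform is $\int f_\zeta(k,u_1)e(-ku_2)\,dk$. Insert $e^{-\delta|l|}$, respectively $e^{-\delta|k|}$, evaluate the gamma integral, and let $\delta\to0$. This shows that, away from the origin, these two distributions equal $K_\zeta$ and $K_\zeta^*$.

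Take $\eta\in C_c^\infty(\mathbb R^2)$ equal to $1$ near $0$. Put $G=K^*_\zeta-\widehat{\eta\tilde K}$. The subtracted function is smooth on $\mathbb R^2$ and holomorphic in $r$ and $\zeta$. Away from $0$, the function $G$ is the Fourier transform of $(1-\eta)K_\zeta$.

Let $m$ be the largest integer less than $\operatorname{Re}p$, so $m\ge M+3$ and $m\ge\operatorname{Re}p-1$. Away from $0$, the kernel $K_\zeta$ is $C^m$ and homogeneous of degree $p-r-1$. The $m$-th derivatives of $(1-\eta)K_\zeta$ are therefore $O((1+|w|)^{-\operatorname{Re}r})$. They remain integrable after multiplication by $|w|^M$. Hence
$$\partial^\gamma G(u)=O(|u|^{-M-3})\qquad(|u|\ge1,\ |\gamma|\le M),\tag{2.2}$$
locally uniformly in $r$ and $\zeta$.

Define
$$\Theta=c\sum_{w\in w_0+\Lambda}e(\theta\cdot w)\eta(w)K_\zeta(w)+c\sum_{n\in\Lambda^*}e(n\cdot w_0)\,G(n-\theta).$$
This is holomorphic in $r$ and $\zeta$. The first sum is locally finite. Differentiating a term of the second sum up to $M$ times in $(c,\theta,w_0,g)$ costs a factor $O((1+|n|)^M)$, so the differentiated series converges by (2.2). Only the two singular terms can fail to be $C^M$. This proves (iii).

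If $\operatorname{Re}r>\operatorname{Re}p+1$, then $(1-\eta)K_\zeta=O(|w|^{-2-\delta})$ for some $\delta>0$, and $G$ is continuous at $0$. Poisson summation then gives the absolutely convergent formula
$$\Theta(\mathfrak m;\zeta)=\int K_\zeta\,d\mathfrak m.$$
In this range $\Theta$ depends only on $\mathfrak m$, and (ii) follows from $K_\zeta(A_yN_xw)=y^\kappa K_{x+y\zeta}(w)$. Poisson summation in one variable gives
$$\sum_{w_1\in\alpha+\mathbb Z}e(\mu w_1)K_\zeta(w_1,k)=e(\alpha\mu)\sum_{l\in-\mu+\mathbb Z}e(l\alpha)f_\zeta(k,l),$$
which proves (i) for $Y=0$. The operator $T_{(a,0)}E_{(0,b)}$ replaces $(\alpha,\nu)$ by $(\alpha+a,\nu+b)$ in $\mathfrak m_*$, and $N_\xi$ is handled by (ii). All these statements extend to $\operatorname{Re}r>M+3$ by analytic continuation in $r$. ∎

## 3. Existence: proof of Theorem 2(a)

**Rational points.** This case is the standard Mellin argument, as in [KN]. Let $q$ be the denominator of $x$. Split each quadrant of the sum into classes $|k|=k_0+qm$, $|l|=l_0+qn$ with $m,n\ge0$. On each class,
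$$e(klx)=e(k_0l_0x)\,e(ql_0xm)\,e(qk_0xn).$$
Therefore, on a vertical line far to the right,
$$S(x+i\tau)=\frac1{2\pi i}\int\Gamma(u)D(u)(2\pi\tau)^{-u}\,du,$$
where $D$ is a finite linear combination of products $q^{-2u}\psi(u-p,\cdot,\cdot)\psi(u-r,\cdot,\cdot)$. By Stirling's formula, the line can be moved arbitrarily far left, uniformly in closed subsectors. The residues at $p+1,\ r+1,\ 0,-1,-2,\dots$ give the expansion.

**The closed orbit.** Let $x$ be irrational and admissible, and put $d=x-x'$. Choose rational $\alpha_0,\beta_0,\mu_0,\nu_0$ with
$$\alpha+\beta x=\alpha_0+\beta_0x,\qquad\nu-\mu x=\nu_0-\mu_0x.$$
Let $\mathfrak m_1$ be the comb attached to these rational parameters. If $q$ is their common denominator, every $\gamma\in SL_2(\mathbb Z)$ with $\gamma\equiv I\pmod{q^2}$ fixes $\mathfrak m_1$.

Define $g_1\in SL_2(\mathbb R)$ by $g_1v=\big(v_1+v_2x,\,-(v_1+v_2x')/d\big)$. Then $N_x=\bar N_{1/d}\,g_1$.

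The multiplier ring of $\mathbb Z+\mathbb Zx$ contains a unit $\varepsilon>1$ of norm $1$. Multiplication by $\varepsilon$ defines $\gamma\in SL_2(\mathbb Z)$ with $g_1\gamma=A_{\varepsilon^{-2}}g_1$. After replacing $\varepsilon$ by a power, $\gamma$ fixes $\mathfrak m_1$. Hence $A_{\varepsilon^2}$ fixes $g_1\mathfrak m_1$.

Put $\beta_1=\beta-\beta_0$ and $\mu_1=\mu-\mu_0$. The combs $N_x\mathfrak m_*$ and $E_{(\mu_1,0)}T_{(0,\beta_1)}N_x\mathfrak m_1$ have the same support and frequencies, so they differ by a scalar. By (2.1), for a scalar multiple $\mathfrak m_2$ of $g_1\mathfrak m_1$,
$$A_yN_x\mathfrak m_*=h(\sqrt y)\,A_y\mathfrak m_2,\qquad h(t)=E_{(\mu_1t,0)}T_{(0,\beta_1t)}\bar N_{t^2/d}.\tag{3.1}$$
Here $A_y\mathfrak m_2$ has period $2\log\varepsilon$ in $\log y$.

**Large exponents.** Assume $\operatorname{Re}p,\operatorname{Re}r>M+3$. We identify the singular terms near the closed orbit.

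- If $\mathfrak m_2$ has an atom at $0$, then $h(t)A_y$ moves it to $(0,\beta_1t)$ without changing its weight.
- If $0$ is a frequency of $\mathfrak m_2$, all its weights equal one constant $c_2$. The weights of $h(t)A_y\mathfrak m_2$ are then $c_2e(\mu_1tw_1)$.

By Lemma 4(iii) and compactness of the orbit, there are constants $c_1,c_2$, possibly zero, such that
$$\Theta(h(t)A_y\mathfrak m_2;\zeta)=c_1K_\zeta(0,\beta_1t)+c_2K_\zeta^*(-\mu_1t,0)+R(t,y,\zeta).$$
Here $R$ is periodic in $\log y$ and has $M$ jointly continuous $t$-derivatives for small $|t|$.

Let $R_j(y,\zeta)$ be its Taylor coefficients at $t=0$; they are holomorphic in $\zeta$. By Lemma 4(ii) and the homogeneity of the singular terms,
$$R(t\sqrt y,y,\zeta)=y^\kappa R(t,1,y\zeta).$$
Hence $y^{j/2-\kappa}R_j(y,\zeta)=R_j(1,y\zeta)$. Taking $y=\varepsilon^2$ shows that $R_j(1,i\tau)=\tau^{j/2-\kappa}P_j(\log\tau)$, with $P_j$ as in the theorem.

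Now take $y=|\tau|$, $\zeta=i\tau/|\tau|$ and $t=\sqrt y$. In a closed subsector, $\zeta$ stays in a compact subset of $\mathbb H$. Lemma 4, (3.1) and Taylor's theorem give
$$S(x+i\tau)=c\,\tau^{-p-1}+c'\tau^{-r-1}+\sum_{j<M}\tau^{j/2-\kappa}P_j(\log\tau)+O(|\tau|^{M/2-\operatorname{Re}\kappa}).\tag{3.2}$$

**General exponents.** We have $\partial_\tau^NS_{p,r}(x+i\tau)=(-2\pi)^NS_{p+N,r+N}(x+i\tau)$. Given $M$, choose $N$ so that (3.2) applies to the right side, and integrate $N$ times.

Termwise integration of a Fourier series shows that $\tau^{\lambda-1}P(\log\tau)$ has a primitive $\tau^\lambda\tilde P(\log\tau)+b\log\tau$, with $\tilde P$ holomorphic and of the same period. For nonintegral $J<M/2-\operatorname{Re}\kappa$, the error is $O(|\tau|^{J-N})$, and its $N$-fold primitive is a polynomial plus $O(|\tau|^J)$.

This gives (1.3) to order $J$. The expansions for different $M$ agree at each order, since an almost periodic function tending to $0$ vanishes. ∎

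## 4. The function $\Theta$ satisfies no differential equation

For $n\ge1$ let $\mathcal W_n$ be the space of operators $\sum_{0\le i,j\le n}c_{ij}t^i\partial_t^j$. Let $\mathcal E_n$ be the set of distributions on $(0,\infty)$ annihilated by some nonzero element of $\mathcal W_n$. Elements of $\bigcup_n\mathcal E_n$ are called *holonomic*.

We regard a holomorphic function on $\mathbb H$ as a function of $t$ by putting $\zeta=it$. For such functions the differential equation holds on all of $\mathbb H$. So membership of $\mathcal E_n$ is invariant under $\zeta\mapsto x+y\zeta$.

**Lemma 5.**

*(a) $\mathcal E_n$ is invariant under scalars and dilations, and is closed under distributional limits of sequences. Sums of two elements of $\mathcal E_n$, and derivatives of its elements, lie in $\mathcal E_{4n}$.*

*(b) Let $0\ne L\in\mathcal W_n$, let $\lambda\in\mathbb C$, and let $P$ be almost periodic. If $L[t^\lambda P(\log t)]$ is a function decaying exponentially as $t\to\infty$, then it vanishes and $P$ is a trigonometric polynomial.*

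*(c) Let $0<\lambda_1<\lambda_2<\cdots\to\infty$. If $\sum c_je^{-\lambda_jt}$ converges absolutely for $t>0$ and is holonomic, then only finitely many $c_j$ are nonzero.*

*Proof.* (a) The invariances are clear. For limits, normalize the annihilating operators and pass to a convergent subsequence.

Let $L_1,L_2\in\mathcal W_n$ be nonzero. Since $2(3n+1)^2>(4n+1)^2$, there is a nontrivial relation $M_1L_1=M_2L_2$ with $M_1,M_2\in\mathcal W_{3n}$. The ring of these operators has no zero divisors, so both sides are nonzero. This handles sums. Taking $L_2=\partial_t$ handles derivatives.

(b) Write $L=\sum_{j\in\mathbb Z}t^jW_j(t\partial_t)$, a finite sum with polynomials $W_j$. In the variable $u=\log t$, the given expression is $\sum_je^{(j+\lambda)u}B_j$, where $B_j=W_j(\partial_u+\lambda)P$.

Pair it with $\varphi(u-v)$, where $\varphi\in C_c^\infty(\mathbb R)$. The result has the form $\sum_je^{(j+\lambda)v}b_j(v)$ with $b_j$ almost periodic. It decays faster than any exponential as $v\to\infty$. Descending induction on $j$ gives $b_j=0$ for all $j$. As $\varphi$ is arbitrary, every $B_j$ vanishes.

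Thus $P$ is a bounded solution of a nontrivial equation with constant coefficients, and so is a trigonometric polynomial.

(c) Write the annihilator as $\sum_it^iW_i(\partial_t)$. Then
$$\sum_jc_j\Big(\sum_it^iW_i(-\lambda_j)\Big)e^{-\lambda_jt}=0.$$
Letting $t\to\infty$ shows successively that each term vanishes. So $c_j\ne0$ forces $-\lambda_j$ to be a root of every $W_i$. ∎

For the rest of this section let $\operatorname{Re}p,\operatorname{Re}r>4$. Put $\partial_Y\Theta(\mathfrak m)=\frac{d}{dv}\Theta(U(vY)\mathfrak m;\cdot)|_{v=0}$.

The operators $U(Y)$ preserve the second coordinate of each atom and the first coordinate of each frequency. So along a $U$-orbit, each singular term in Lemma 4(iii) is either smooth or identically zero. In particular $\partial_Y\Theta$ exists everywhere.

As a function of $\zeta$, each singular term, and its $\partial_Y$-derivative, is a polynomial of degree at most one times a power of such a polynomial. It therefore lies in $\mathcal E_2$. Consequently, near the base point $\mathfrak m_0$,
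$$\Theta-R\ \text{ and }\ \partial_Y\Theta-\partial_YR\quad\text{lie in }\mathcal E_8\text{ and vanish at }\mathfrak m_0.\tag{4.1}$$

**Proposition 6.** *Let $C_+^2\ne C_-^2$ and $Y=(\xi,a,b)\ne0$. Suppose $p\ne r$ or $a=b=0$. Then $\partial_Y\Theta(\mathfrak m)$ is not holonomic for any $\mathfrak m\in X$. In particular, whether or not $p=r$, the function $\Theta(\mathfrak m)$ is never holonomic.*

*Proof.* The last assertion follows from the first, because $\partial_{(1,0,0)}\Theta=\partial_\zeta\Theta$. Suppose $\partial_Y\Theta(\mathfrak m)\in\mathcal E_n$.

*Reduction to the lattice $\mathbb Z^2$.* Write the lattice of $\mathfrak m$ as $g\mathbb Z^2$, choosing $g$ with bottom row $(g_3,g_4)$ and $g_3>0$. For large integers $j$, the bottom row of $gN_j$ is $(g_3,\,jg_3+g_4)$ with positive second entry. So there are $y_j>0$ and $x_j\in\mathbb R$ with
$$A_{y_j}N_{x_j}\,gN_j=\bar N_{g_3/(jg_3+g_4)}\longrightarrow I.$$
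Along a subsequence, $\mathfrak m_j=A_{y_j}N_{x_j}\mathfrak m$ converges to a comb $\mathfrak m_\infty$ with lattice $\mathbb Z^2$, and $Y_j=Y^{y_j}/|Y^{y_j}|$ converges to some $Y_\infty\ne0$.

By Lemma 4(ii) and (2.1), $\partial_{Y_j}\Theta(\mathfrak m_j)\in\mathcal E_n$. By (4.1) and Lemma 5(a), $\partial_{Y_\infty}\Theta(\mathfrak m_\infty)$ is holonomic. If $a=b=0$, the same holds for $Y_\infty$. We may therefore assume $\mathfrak m=\mathfrak m_*$, for some values of $\alpha,\beta,\mu,\nu$.

*The lattice $\mathbb Z^2$.* By Lemmas 4(i) and 5(c),
$$D(u)=\sum_{kl>0}C_{\operatorname{sgn}k}|k|^{p-u}|l|^{r-u}(\xi kl+al+bk)\,e(k\nu+l\alpha)$$
is a Dirichlet polynomial. In particular it is bounded on the line $u=iv$, $v\in\mathbb R$. On the other hand,
$$D=\sum_\pm C_\pm\big(\xi F_1^\pm G_1^\pm+aF_0^\pm G_1^\pm+bF_1^\pm G_0^\pm\big),$$
where, for $j=0,1$,
$$F_j^\pm=(\pm1)^j\psi(u-p-j,\pm\beta,\pm\nu),\qquad G_j^\pm=(\pm1)^j\psi(u-r-j,\mp\mu,\pm\alpha).$$

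Put $\rho=1+p-u$, $\tilde\rho=1+r-u$, and
$$\phi_j^\pm=\Big(\frac{\pm i}{2\pi}\Big)^j\psi(\rho+j,\pm\nu,\mp\beta),\qquad\tilde\phi_j^\pm=\Big(\frac{\pm i}{2\pi}\Big)^j\psi(\tilde\rho+j,\pm\alpha,\pm\mu).$$
On $u=iv$ these are absolutely convergent Dirichlet series, hence almost periodic in $v$. By (1.4),
$$F_j^\pm=e(\beta\nu)\frac{\Gamma(\rho)}{(2\pi)^\rho}\,\rho^j\big(e^{\pi i\rho/2}\phi_j^\pm+e^{-\pi i\rho/2}\phi_j^\mp\big).$$
The same formula holds for $G_j^\pm$, with $e(-\alpha\mu)$, $\tilde\rho$ and $\tilde\phi_j^\pm$. Define
$$V^\pm=\xi\rho\tilde\rho\,\phi_1^\pm\tilde\phi_1^\pm+a\tilde\rho\,\phi_0^\pm\tilde\phi_1^\pm+b\rho\,\phi_1^\pm\tilde\phi_0^\pm .$$

Let $v\to\pm\infty$. By Stirling's formula, $D(iv)$ equals $C_+V^\pm+C_-V^\mp$ times a factor of modulus $\asymp|v|^{1+\operatorname{Re}(p+r)}$, plus an exponentially small error. Since $D(iv)$ is bounded,
$$C_+V^\pm+C_-V^\mp\to0\qquad(v\to\pm\infty).$$
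These expressions are polynomials in $u$ with almost periodic coefficients, so all their coefficients vanish. Since $C_+^2\ne C_-^2$, all coefficients of $V^+$ vanish.

None of the analytic functions $\phi_i^+\tilde\phi_j^+$ is identically zero. The coefficient of $u^2$ therefore gives $\xi=0$. The other two coefficients give
$$a\phi_0^+\tilde\phi_1^++b\phi_1^+\tilde\phi_0^+=0,\qquad(1+r)\,a\phi_0^+\tilde\phi_1^++(1+p)\,b\phi_1^+\tilde\phi_0^+=0.$$
If $p\ne r$, these force $a=b=0$. So under either hypothesis $Y=0$, a contradiction. ∎

## 5. The converse: proof of Theorem 2(b) and (c)

Let $C_+^2\ne C_-^2$ and let $x$ be irrational. Suppose a sum (1.2) with almost periodic coefficients equals $S(x+iy)+o(y^{-\operatorname{Re}\kappa})$.

Choose $N\ge0$ with $\operatorname{Re}p+N>4$ and $\operatorname{Re}r+N>4$. Let $\Theta$ be the function of Lemma 4 for the exponents $p+N$, $r+N$. Put $\mathfrak m(y)=A_yN_x\mathfrak m_*$ and $\mathcal D=(-2\pi)^{-N}\partial_t^N$. Then
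$$\Theta(\mathfrak m(y);it)=y^\kappa\,\mathcal D\,[S(x+iyt)].\tag{5.1}$$

Let $p_n/q_n$ be the convergents of $x$. The lattice of $\mathfrak m(q_n^{-2})$ has the basis
$$\big(q_n(q_nx-p_n),\,1\big),\qquad\big(q_n(q_{n-1}x-p_{n-1}),\,q_{n-1}/q_n\big),\tag{5.2}$$
whose entries have modulus at most $1$. So there are sequences $y_j\to0$ along which $\mathfrak m(y_j)$ converges.

We use Bochner's theorem: for almost periodic $P$, a subsequence of $P(\cdot+\log y_j)$ converges uniformly to an almost periodic function $P^*$. By a *power-log sum* we mean a sum (1.2) with constant coefficients. Such sums are holonomic.

**Step 1. Terms above the critical order are power-log sums.** Absorb $y^{i\operatorname{Im}\lambda_j}$ into the coefficients and combine terms of equal order. Suppose that, for a power-log sum $Q$,
$$S(x+iy)=Q(y)+y^\lambda(\log y)^m\big(P(\log y)+o(1)\big),$$
where $\lambda$ is real and $y^{\lambda+\operatorname{Re}\kappa}|\log y|^m\to\infty$.

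Along a subsequence of the $y_j$ we have, locally uniformly in $t$,
$$y_j^{-\lambda}(\log y_j)^{-m}\big(S(x+iy_jt)-Q(y_jt)\big)\longrightarrow t^\lambda P^*(\log t).$$
Apply $\mathcal D$ and use (5.1) and (4.1). The factor $y_j^{-\lambda-\kappa}(\log y_j)^{-m}$ tends to $0$, while $R(\mathfrak m(y_j))$ is locally bounded in $t$. So the left side becomes $o(1)$ plus an element of one fixed $\mathcal E_n$.

By Lemma 5(a), $\mathcal D[t^\lambda P^*(\log t)]$ is holonomic. By Lemma 5(b), $P^*$ is a trigonometric polynomial. So is $P$, being a uniform limit of translates of $P^*$. The term can therefore be absorbed into $Q$.

After finitely many such steps,
$$S(x+iy)=Q(y)+y^{-\kappa}\big(P(\log y)+\varrho(y)\big),$$
with $P$ almost periodic and $\varrho(y)\to0$ as $y\to0$. By (5.1), for one fixed $n$ and all $y>0$,
$$\Theta(\mathfrak m(y);it)-\mathcal D\big[t^{-\kappa}\big(P(\log(yt))+\varrho(yt)\big)\big]\in\mathcal E_n.\tag{5.3}$$
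If $y_j\to0$ and $\mathfrak m(y_j)\to\mathfrak m_\infty$, then (4.1) and Lemma 5(a) show that, for a subsequential limit $P^*$,
$$\Theta(\mathfrak m_\infty;it)-\mathcal D[t^{-\kappa}P^*(\log t)]\quad\text{is holonomic.}\tag{5.4}$$

If the original coefficients are constant, we may take $P=0$. Then (5.4) contradicts Proposition 6. This proves (b). From now on assume the hypotheses of (c).

**Step 2. The orbit is bounded.** Suppose $q_{n-1}/q_n\to0$ along a subsequence. By (5.2) and unimodularity, some limit comb $\mathfrak m_\infty$ has a lattice of the form $N_\xi\mathbb Z^2$. By Lemma 4(i), $\Theta(\mathfrak m_\infty;it)$ and all its derivatives decay exponentially as $t\to\infty$.

Let $L\ne0$ annihilate the distribution in (5.4). Then
$$L\mathcal D[t^{-\kappa}P^*(\log t)]=L\,\Theta(\mathfrak m_\infty;it).$$
By Lemma 5(b), both sides vanish. This contradicts Proposition 6.

Thus $q_n/q_{n-1}$ is bounded. By (5.2), the set $\{\mathfrak m(y):0<y\le1\}$ is relatively compact.

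**Step 3. Close returns have no expanding component.** Choose $y_j\to0$ such that $y_{j+1}/y_j\to0$, the combs $\mathfrak m(y_j)$ converge, and $P(\cdot+\log y_j)$ converges uniformly. For large $j$ write
$$\mathfrak m(y_{j+1})=U(Y_j)\,h_j\,\mathfrak m(y_j),\qquad Y_j\to0,\quad h_j\in H,\quad h_j\to1.\tag{5.5}$$

If the parameters are rational, the orbit $SL_2(\mathbb Z)\mathfrak m_*$ is finite, by §3. Along a subsequence we can then write $\mathfrak m(y_j)=g_j\mathfrak m'$, with $\mathfrak m'$ fixed and $g_j$ convergent in $SL_2(\mathbb R)$. In this case we take $U(Y_j)h_j=g_{j+1}g_j^{-1}$, so that $Y_j$ has the form $(\xi_j,0,0)$.

We claim that $Y_j=0$ for all large $j$. Otherwise restrict to the infinitely many $j$ with $Y_j\ne0$. Choose $\delta_j\to0$ so slowly that each of
$$|Y_j|,\qquad\operatorname{dist}(h_j,1),\qquad\|P(\cdot+\log y_{j+1})-P(\cdot+\log y_j)\|_\infty,\qquad\sup_{y\le\sqrt{y_j}}|\varrho(y)|$$
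is $o(\delta_j)$. By (2.1), there is $u_j\in(0,1]$ with $|Y_j^{u_j}|=\delta_j$. Applying $A_{u_j}$ to (5.5) gives
$$\mathfrak m(u_jy_{j+1})=U(Y_j^{u_j})\,h_j'\,\mathfrak m(u_jy_j).$$
Here $\operatorname{dist}(h_j',1)=o(\delta_j)$, because conjugation by $A_{u_j}$ does not expand $H$.

By Step 2 we may pass to a subsequence with $\mathfrak m(u_jy_j)\to\mathfrak m_\infty$ and $Y_j^{u_j}/\delta_j\to Y$, where $|Y|=1$. Let $R$ be the regular part of $\Theta$ at $\mathfrak m_\infty$. Since $R$ is $C^1$,
$$\frac{R(\mathfrak m(u_jy_{j+1}))-R(\mathfrak m(u_jy_j))}{\delta_j}\longrightarrow\partial_YR(\mathfrak m_\infty)=\partial_Y\Theta(\mathfrak m_\infty),$$
locally uniformly in $t$.

By (4.1), (5.3) and the choice of $\delta_j$, the left side is an element of a fixed $\mathcal E_{n'}$ plus a distribution tending to $0$. Hence $\partial_Y\Theta(\mathfrak m_\infty)$ is holonomic. Either $p\ne r$ or $Y=(\pm1,0,0)$, so this contradicts Proposition 6. The claim follows.

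**Step 4. Arithmetic.** For large $j$, the element $A_{y_{j+1}}^{-1}h_jA_{y_j}$ of $H$ fixes $N_x\mathfrak m_*$. Its matrix part is lower triangular, with upper left entry
$$\lambda=(1+o(1))\sqrt{y_{j+1}/y_j}\in(0,1).$$
This element multiplies by $\lambda$ both the first coordinates of atoms and the second coordinates of frequencies. For $N_x\mathfrak m_*$ these two sets of coordinates are
$$\alpha+\beta x+\mathfrak a\quad\text{and}\quad\nu-\mu x+\mathfrak a,\qquad\mathfrak a=\mathbb Z+\mathbb Zx.$$
So both sets are invariant under multiplication by $\lambda$.

Taking differences gives $\lambda\mathfrak a=\mathfrak a$. Thus $\lambda=m+nx$ with integers $m,n$, and $n\ne0$ since $0<\lambda<1$. The relation $\lambda x\in\mathfrak a$ shows that $x$ is quadratic. Finally, $(\lambda-1)(\alpha+\beta x)$ and $(\lambda-1)(\nu-\mu x)$ lie in $\mathfrak a$. Hence $x$ is admissible. ∎

**Sharpness.** Let the parameters be rational and let $\operatorname{Re}\kappa>0$. Let $x$ be any of the uncountably many irrationals with bounded partial quotients.

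The singular terms in Lemma 4(iii) vanish along the $SL_2(\mathbb R)$-orbit of the base point. So $g\mapsto\Theta(g\mathfrak m';i)$ is continuous for each of the finitely many $\mathfrak m'\in SL_2(\mathbb Z)\mathfrak m_*$. By (5.2), $\Theta(\mathfrak m(y);i)$ is bounded for $y\le1$. Thus $\partial_y^NS(x+iy)=O(y^{-\operatorname{Re}\kappa-N})$, and integration gives $S(x+iy)=O(y^{-\operatorname{Re}\kappa})$.

## 6. Proof of Theorem 3

We move the branch cut, as in [L, B], but to an irrational direction. We then use Hecke's unfolding.

First let $\operatorname{Re}s>2$. Put $\rho=-idt$, so that $\operatorname{Re}\rho>0$. For $\omega=v_1+v_2x$ we have
$$v_1+v_2z=\frac{\omega-t\omega'}{1-t},\qquad\omega-t\omega'=\omega+i\rho\omega^*,\qquad v_2=\frac{\omega-\omega'}d.$$
Define $\Phi(\rho)=\sum_{\omega\in\mathcal M}\chi(\omega)(\omega+i\rho\omega^*)^{-s}$, with principal powers.

**Comparing branches.** We compare $(1-t)^{-s}F$ with $\Phi$ term by term, determining the branches by letting $z\to x$. Terms with $\omega>0$ agree. For $\omega<0$, the two terms are $\chi(\omega)|\omega|^{-s}(1-t\omega'/\omega)^{-s}$ multiplied, respectively, by
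$$\cos\pi s-i\operatorname{sgn}(v_2)\sin\pi s\qquad\text{and}\qquad\cos\pi s-i\operatorname{sgn}(\omega^*)\sin\pi s.$$
The convention $\operatorname{sgn}0=0$ accounts for the averaging in $F$.

For $\omega<0$, the difference $\operatorname{sgn}\omega^*-\operatorname{sgn}v_2$ equals $2\operatorname{sgn}d$ if $0<\omega'/\omega<1$. It equals $\operatorname{sgn}d$ if $\omega'=\omega$, and it vanishes otherwise.

Expand binomially, and tile the region $0<\omega'/\omega\le1$ by the images of $\varepsilon^{-2}\le\omega'/\omega\le1$ under $\omega\mapsto\varepsilon^m\omega$, $m\ge0$. This gives
$$\frac{F(z)}{(1-t)^s}-\Phi(\rho)=2i\operatorname{sgn}(d)\sum_{j\ge0}\frac{\sin(\pi s)(s)_jZ_j(s)}{j!\,(1-\varepsilon^{-s-2j})}\,t^j.\tag{6.1}$$

**The periodic part.** Invariance of $\mathcal M$ and $\chi$ under $\varepsilon$ gives $\Phi(\varepsilon^{-2}\rho)=\varepsilon^s\Phi(\rho)$. So $\rho^{s/2}\Phi(\rho)$ is holomorphic and periodic in $\log\rho$. Therefore $\Phi=\sum_nc_n\rho^{-s_n}$, with absolute convergence. Unfolding gives
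$$2c_n\log\varepsilon=\int_1^{\varepsilon^2}\Phi(\rho)\rho^{s_n-1}d\rho=\sum_{\omega\in\mathcal M/\varepsilon^{\mathbb Z}}\chi(\omega)\int_0^\infty\frac{\rho^{s_n-1}\,d\rho}{(\omega+i\rho\omega^*)^s}.$$
The interchange is justified by the convergence of $\sum_{\mathcal M/\varepsilon^{\mathbb Z}}|\omega\omega'|^{-\operatorname{Re}s/2}$. Euler's beta integral now gives $c_n=c_n(s)$.

**Continuation in $s$.** The function
$$h(s,t)=\sum_{j\ge0}\frac{(s)_jZ_j(s)}{j!}\,t^j$$
is the sum of $\chi(\omega)(|\omega|-t|\omega'|)^{-s}$ over the rational cone spanned by $-1$ and $-\varepsilon$, with half weights on its edges. It is the average of two half-open cone sums.

Since $\chi$ is periodic, $h$ is a finite combination of Barnes series $\sum_{m,n\ge0}(a_0+ma_1+na_2)^{-s}$. The $a_i$ are linear in $t$ and have positive real part for $|t|<1$. Each such series equals
$$\frac1{\Gamma(s)}\int_0^\infty\frac{e^{-a_0u}\,u^{s-1}\,du}{(1-e^{-a_1u})(1-e^{-a_2u})}.$$
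Expanding the integrand at $u=0$ continues it holomorphically in $(s,t)$, apart from at most simple poles at $s=1,2$. Thus $\sin(\pi s)h(s,t)$ is holomorphic on $\mathbb C\times\{|t|<1\}$.

The factors $1-\varepsilon^{-s-2j}$ tend to $1$, locally uniformly in $s$. So the right side of (6.1) converges absolutely and is holomorphic for $|t|<1$ and $s$ outside the excluded discrete set.

Since $F$ is entire in $s$, equation (6.1) continues $\Phi$ to these $s$, for $\operatorname{Re}\rho>0$ and $|\rho|<|d|$. The relation $\Phi(\varepsilon^{-2}\rho)=\varepsilon^s\Phi(\rho)$ persists, and extends $\Phi$ to all of $\operatorname{Re}\rho>0$. Its Fourier coefficients are holomorphic in $s$, so they are the continuations of the $c_n(s)$. ∎
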